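\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Uniform scaling law and Lagrangian similarity for tracer pairs in the turbulent surface layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous results are derived for the separation $R$ of two tracer particles in the logarithmic surface layer. The particles are moved by the mean wind, by a Richardson-type diffusivity that saturates at the distance to the ground, and by an incompressible random flow with bounded Eulerian moments and at most Kolmogorov increments. The time correlations of this flow are arbitrary. We prove that $\av{R^q}^{1/q}$, for every $q>0$, lies between constant multiples of $R_0+(v_*t)^{3/2}/(H+v_*t)^{1/2}$, uniformly in time, release height $H$ and initial separation $R_0$. This establishes the ballistic law, previously supported by scaling arguments and observations, and shows that the shear stage cannot form a scaling range. Pairs are proved to forget their release point. In a self-similar flow $R/v_*t$ therefore has a limiting distribution, which differs from the exponential one proposed earlier. Matching upper and lower bounds for exit times are also obtained.
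\end{abstract}

\maketitle

\section{Introduction}

The separation of tracer pairs controls both the growth of a pollutant cloud and the fluctuations of concentration within it. It is customarily described by a power law
\begin{equation}
\av{R^2(t)}\propto t^n,
\end{equation}
with Richardson's value $n=3$ in locally isotropic turbulence \cite{Richardson}. For flows without boundaries this law now has a mathematical basis. It holds in the white-in-time Kraichnan model \cite{Kraichnan,LeJan,Drivas}, and two-sided bounds have recently been proved for a specially constructed deterministic flow \cite{HessChilds} and for a random flow with finite correlation time \cite{Fefferman}.

Near the ground the shear, the dissipation rate $\epsilon$ and the size of the eddies all vary with height, and the friction velocity $v_*$ is the only scale. Batchelor's hypothesis of Lagrangian similarity \cite{Batchelor} asserts that a particle eventually forgets its release height, so that its statistics depend on $v_*t$ alone. Chatwin \cite{Chatwin} calculated one-particle moments of this form from a diffusion equation. For pairs, similarity arguments and plume measurements indicate the ballistic value $n=2$ \cite{Mikkelsen}, whereas a uniform shear gives $n$ as large as 6 \cite{Celani}. Channel flow simulations confirm that shear strongly affects pair separation \cite{Pitton,Polanco}.

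Skvortsov, Jamriska and DuBois \cite{SJD} combined these mechanisms into a sequence of Richardson, shear and ballistic stages. From atmospheric data and a Langevin equation they concluded that the last stage always prevails. Their derivation replaces the particle height by $R$ and omits a shear term of the same order as the terms retained. Their dimensional argument takes the loss of memory as a premise. We know of no proof of either the ballistic law or the loss of memory for correlated particles in a logarithmic wind.

In this paper we prove both, for a Langevin model in which the two heights remain dynamical variables and a general random flow is added to the wind. The main result is the law
\begin{equation}\label{law}
\av{R^q(t)}^{1/q}\asymp R_0+\frac{(v_*t)^{3/2}}{(H+v_*t)^{1/2}},\qquad q>0.
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $t$, $H$ and $R_0$.

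We use the method of Nash \cite{Nash}, which is known to be insensitive to an incompressible drift \cite{Osada}. Weighted inequalities of this kind were applied to the homogeneous Kraichnan model by Rowan \cite{Rowan}. The key new estimate is that a pair spreads over a six-dimensional volume of order at least $(v_*t)^6$, at any height and in every realization of the flow. This estimate also turns Eulerian moments into Lagrangian ones, so no assumption on correlation times is needed.

\section{Theoretical Procedure}

We set $v_*=1$ and measure lengths in units of the roughness height. The mean wind is then $U(z)\be$, where $U=\kappa^{-1}\ln z$, $\kappa=0.4$ and $\be$ points along the $x$ axis. The layer is idealized as the half-space $z>0$. For a pair $\by=(\bx_1,\bx_2)$ put
\begin{gather*}
\bR=\bx_1-\bx_2,\qquad \bX=(\bx_1+\bx_2)/2,\\
h=(z_1+z_2)/2,\qquad \rho=\min(1,R/h).
\end{gather*}
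The pair moves in $\Omega=\{z_1,z_2,R>0\}$ and is released at a given point with $h=H$, $R=R_0$. It obeys the It\^o equation
\begin{equation}\label{sde}
d\by=[(\bu_1,\bu_2)+D]\,dt+\sqrt{2K}\,dW,
\end{equation}
where $\bu_i=\bu(\bx_i,t)$ and $K(\by)$ is a smooth symmetric $6\times6$ matrix on $\Omega$. The drift $D=(D_1,D_2)=\nabla\cdot K$ keeps a well-mixed tracer well mixed. The generator is
\[
\cL=\nabla\cdot K\nabla+\bu_1\cdot\nabla_1+\bu_2\cdot\nabla_2 .
\]
We make three assumptions, with arbitrary finite constants $\Lambda$ and $\Lambda_s$.

(A) For all $\xi=(\xi_1,\xi_2)$ we have $\Lambda^{-1}Q(\xi)\le\xi\cdot K\xi\le\Lambda Q(\xi)$, where
\begin{equation}\label{Q}
Q(\xi)=\min(z_1,z_2)|\xi_1+\xi_2|^2+\rho^{4/3}\sum_i z_i|\xi_i|^2 .
\end{equation}
Also $|D|\le\Lambda$. Thus one particle has diffusivity of order $z$. The relative diffusivity is of order $h\rho^{4/3}$, which for $R<h$ is Richardson's $\epsilon^{1/3}R^{4/3}$ with $\epsilon\sim1/h$.

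(B) The velocity is $\bu=U\be+\bu'$. The field $\bu'=(\bu'_\parallel,w)$ is continuous and independent of $W$, and $\av{|\bu'(\bx,t)|^s}\le\Lambda_s$ for all $s\ge1$. It is incompressible and does not cross the ground, in the sense that, as distributions,
\begin{equation}\label{psi}
w=-\nabla_\parallel\cdot\psi,\qquad \psi=\int_0^z\bu'_\parallel\,dz' .
\end{equation}

(C) Increments are at most of Kolmogorov size: $|D_1-D_2|\le\Lambda\rho^{1/3}$ and $\av{|\bu'_1-\bu'_2|^s}\le\Lambda_s\rho^{s/3}$ at fixed points $\bx_1,\bx_2$.

The field $\bu'$ need not be Gaussian, stationary or mixing. The choice $\bu'=0$ leaves exactly the three mechanisms of Ref.~\cite{SJD}. Assumption (C) will not be needed for $t\ge H$, so the ballistic results also allow small-scale intermittency. Averages and probabilities refer to both $\bu'$ and $W$. Constants $c,C>0$ depend only on $\Lambda$, $\Lambda_s$ and the exponents in the statement concerned.

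To see that the conditions on $K$ are realizable, consider a white-in-time field of eddies that fit above the ground. Let $\phi\ne0$ be smooth, radial and supported in the unit ball, and put $f_k(\bx)=\be_k\times(\nabla\phi)((\bx-\mathbf{c})/r)$ for the coordinate vectors $\be_k$. Take the blocks
\begin{equation}\label{eddies}
K_{ij}=\sum_{k=1}^3\int_{c_z>0}\!\! d\mathbf{c}\int_0^{c_z/2}\frac{dr}{r^4}\,
\frac{r^{4/3}}{c_z^{1/3}}\,f_k(\bx_i)\otimes f_k(\bx_j).
\end{equation}
By scaling, $K_{ii}$ is $z_i$ times a constant positive definite matrix. Since $\nabla\cdot f_k=0$, it follows that $D_1=D_2$ is constant. Eddies with $r<\min(R,z_i)/3$ that cover particle $i$ miss the other particle, so $\xi\cdot K\xi\ge c\rho^{4/3}z_i|\xi_i|^2$. This gives (A) for $R\ge h$. For $R<h$, the value of the form on $(-\xi_2,\xi_2)$ is at most
\[
C|\xi_2|^2h^{-1/3}\!\int_0^\infty\! r^{1/3}\min(1,R/r)^2dr\le Ch\rho^{4/3}|\xi_2|^2 .
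\]
The triangle inequality for $\xi=(\xi_1+\xi_2,0)+(-\xi_2,\xi_2)$ then gives both bounds in (A).

\section{Model Analysis}

Put $b(t)=t^{3/2}(H+t)^{-1/2}$ and define $T_0$ by $b(T_0)=R_0$. We shall show that the pair stays in $\Omega$ for all time and prove the following statements.

\emph{(i) Separation law.} Equation (\ref{law}) holds for all $t\ge0$. Moreover, for $t\ge T_0$ and $0<\gamma<3$,
\begin{equation}\label{small}
\Pr[R(t)\le r]\le C\,[r/b(t)]^\gamma .
\end{equation}
For $t\ge H$ both claims require only (A) and (B).

\emph{(ii) Loss of memory.} Assume (A) and (B). Let $p,p'$ be the pair densities, in the same realization of $\bu$, for two release points with $|\by|,|\by'|\le d$. Then $\Delta=\frac12\int|p-p'|$ satisfies
\begin{equation}\label{memory}
\av{\Delta(t)}\to0\quad\text{as}\quad d/t\to0,
\end{equation}
uniformly in the release points. If $|\bu'|\le\Lambda$, then $\Delta\le C(d/t)^\nu$ in every realization, for some $\nu=\nu(\Lambda)>0$.

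\emph{(iii) Lagrangian similarity.} Assume (A), (B) and Eulerian similarity, by which we mean the following. The matrix $K$ is invariant under horizontal translations. For each $\lambda>0$, $K(\lambda\by)=\lambda K(\by)$, and the field $\bu'(\lambda\bx+\lambda tU(\lambda)\be,\lambda t)$ has the same law as $\bu'$. Then the law of
\begin{equation}\label{yhat}
\hat\by(t)=[\by(t)-tU(t)(\be,\be)]/t
\end{equation}
converges in total variation to a limit independent of the release point. In dimensional units,
\begin{equation}\label{limit}
\av{R^q(t)}/(v_*t)^q\to g_q\in(0,\infty),\qquad q>-3,
\end{equation}
with $g_q$ independent of the release point. Model (\ref{eddies}) with $\bu'=0$ is one example.

\emph{(iv) Exit times.} The first time $T_r$ at which $R$ reaches $r\ge2R_0$ obeys
\begin{equation}\label{exit}
\av{T_r^q}^{1/q}\asymp[(Hr^2)^{1/3}+r]/v_*,\qquad 0<q<3.
\end{equation}

\subsection{Bound on the pair density}

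Write $\mathcal{E}(f)=\int Q(\nabla f)\,d\by$. We first prove that, for $f\in C_c^\infty(\Omega)$ and all $\lambda>0$,
\begin{equation}\label{nash}
\|f\|_2^2\le C\lambda\,\mathcal{E}(f)+C\lambda^{-6}\|f\|_1^2 .
\end{equation}
The coefficients of $Q$ are homogeneous of degree one in $\by$, so it suffices to take $\lambda=1$. By reflection it suffices to bound the integral of $f^2$ over $R_x>0$. We compare $f$ with an average of its translates, a standard route to Nash inequalities \cite{SaloffCoste}. Here the translations must be adapted to the height, and must lead away from both the ground and the diagonal $R=0$.

Divide the region $R_x>0$ into the sets
\[
S_j=\{R_x>0,\ R\le h/2,\ 4^j\le h<4^{j+1}\},\quad j\ge2,
\]
and the remainder $S_0$. For $j=0,2,3,\dots$ put $M=2^j$, and let $B_j$ be the box of displacements
\[
\bv_X\in M[2,3]^3,\qquad \bv_R\in M^{-1}[1,2]^3
\]
of $\bX$ and $\bR$. Each box has unit volume. We claim that for $\by\in S_j$, $\bv\in B_j$ and $0<\sigma\le1$,
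\begin{equation}\label{path}
|\bv\cdot\xi|^2\le C\sigma^{-4/3}Q(\xi)\quad\text{at the point }\by+\sigma\bv .
\end{equation}

Let primes refer to this point. For $j\ge2$ we have $M^2\le h'<16M^2$ and $\sigma/M\le R'\le h'$, hence $z_i'\ge h'/2$. With $\xi_X=\xi_1+\xi_2$ and $\xi_R=(\xi_1-\xi_2)/2$, Eq.~(\ref{Q}) gives
\[
Q\ge c\left(M^2|\xi_X|^2+\sigma^{4/3}M^{-2}|\xi_R|^2\right),
\]
which implies (\ref{path}).

For $j=0$ we have $z_i'\ge\sigma$ and $R'\ge\sigma$. If $R'\ge h'/8$, then $Q\ge c\sigma|\xi|^2$, which is enough. This covers all starting points with $h\ge16$, because for them $R'>h/2-4\ge h/4$ and $h'\le h+3$. In the remaining case $h'<19$ and $z_i'\ge h'/2$, so $Q\ge cR'^{4/3}|\xi|^2\ge c\sigma^{4/3}|\xi|^2$. This proves (\ref{path}).

Let $S_j^*$ be the region swept by these paths. We integrate $\bv\cdot\nabla f$ along each path and average over $B_j$. Since $\sigma^{-2/3}$ is integrable and $|B_j|=1$, the Minkowski and Young inequalities give
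\[
\|f\|_{L^2(S_j)}\le C\Big(\int_{S_j^*}Q(\nabla f)\Big)^{1/2}+\|f\|_{L^1(S_j^*)} .
\]
No point lies in more than three of the $S_j^*$. Squaring and summing yields (\ref{nash}).

Now fix a realization of $\bu$, and exhaust $\Omega$ by smooth bounded domains $\Omega_l$ with closure in $\Omega$. A pair absorbed on $\partial\Omega_l$ has as its density the Dirichlet Green function of a uniformly parabolic equation \cite{Aronson}. For a solution $f\ge0$ of mass at most one, incompressibility removes $\bu$ from the balance of $Y=\|f\|_2^2$. Using (\ref{nash}) with $\lambda^6=2C/Y$, we obtain
\[
\frac{dY}{dt}=-2\int\nabla f\cdot K\nabla f\le-cY^{7/6} .
\]
So the evolution over a time $t$ maps $L^1$ to $L^2$ with norm at most $Ct^{-3}$. The adjoint equation has the same form, which gives the same bound from $L^2$ to $L^\infty$. We compose the two bounds and let $l\to\infty$. The density $p$ of pairs that have not left $\Omega$ then satisfies
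\begin{equation}\label{sup}
p(\by,t)\le Ct^{-6},\qquad \int_t^\infty\mathcal{E}(p)\,dt'\le Ct^{-6},
\end{equation}
the second bound by weak lower semicontinuity. The constants depend neither on $\bu$ nor on the release point.

The absence of $H$ from (\ref{sup}) has a simple meaning. For $t\ll H$ the center spreads over $(Ht)^{1/2}$ and the separation over $(t^3/H)^{1/2}$. The product is $t^2$, just as in the ballistic stage.

\subsection{Bound on the moments}

Fix $T\ge T_0$. If (C) is not assumed, require also $T\ge H$. Put
\[
L=H+T,\qquad a=(TL)^{1/2},\qquad b=b(T),
\]
so that $b\le T\le a\le L$ and $ab=T^2$. For $t\le T$ define
\begin{equation}\label{Phi}
\Phi=1+\frac{|\tilde\bX|^4}{a^4}+\frac{R^2}{b^2},\quad
\tilde\bX=\bX-\bX(0)-tU(L)\be .
\end{equation}
Initially $\Phi\le2$, and always $h\le2L\Phi^{1/4}$.

We need two elementary facts. The first is
\begin{equation}\label{low}
\min(z_1,z_2)<L/4\quad\Longrightarrow\quad L/T\le64\,\Phi^{1/2}.
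\end{equation}
This is trivial for $T\ge H$. For $T<H$ the lower particle has $L/4\le H-z_i\le a\Phi^{1/4}+b\Phi^{1/2}/2$. One of the last two terms is therefore at least $L/8$, and either case gives (\ref{low}). The second fact is
\begin{equation}\label{rho}
\rho^{1/3}\le C(b/T)\Phi^{1/4}.
\end{equation}
Since $b/T=(T/L)^{1/2}$, this follows from $\rho\le4b\Phi^{1/2}/L$ when $h\ge L/4$, and from $\rho\le1$ and (\ref{low}) otherwise.

Introduce the Eulerian field
\[
G=1+\sum_i\Big(|\bu_i'|+\Big|\ln\frac{z_i}{L}\Big|\Big)+\frac{|\bu'_1-\bu'_2|}{\rho^{1/3}},
\]
with the last term omitted if $T\ge H$. The drift of $\tilde\bX$ is at most $CG$, and its diffusivity is at most $Ch\le C(a^2/T)\Phi^{1/4}$.

The drift of $\bR$ is at most $CG(b/T)\Phi^{1/4}$. For $T\ge H$ this holds because $b/T\ge2^{-1/2}$. For $T<H$ it follows from (C) and (\ref{rho}), since $|\ln(z_1/z_2)|\le2\rho$ when $R\le h$, and $\rho=1$ otherwise. The diffusivity of $\bR$ is at most $Ch\rho^{4/3}\le CR\rho^{1/3}\le C(b^2/T)\Phi^{3/4}$.

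We now differentiate (\ref{Phi}), bounding mixed diffusion terms by the Cauchy--Schwarz inequality. For $m\ge1$ this gives
\begin{align}
|(\partial_t+\cL)\Phi^m|&\le CT^{-1}G\,\Phi^{m-1/4},\label{gen}\\
|\cL R^2|&\le Cb^2T^{-1}G\,\Phi^{3/4}.\label{genR}
\end{align}

The particles may preferentially visit places where $G$ is large, but (\ref{sup}) limits this effect. By (\ref{low}) and $z_i\le4L\Phi^{1/4}$,
\[
|\ln(z_i/L)|\le C+C\ln\Phi+\max[0,\ln(a/z_i)] .
\]
Consider unit cubes in the variables $(\tilde\bX/a,\bR/b)$. On each cube $\Phi$ varies by a bounded factor, and any power of the last logarithm has a uniformly bounded integral. Also $\Phi^{-k}$ is integrable for $k>9/4$. Hence $\int\av{G^s}\Phi^{-3}d\by\le C(ab)^3=CT^6$. Because (\ref{sup}) holds in every realization,
\begin{equation}\label{sample}
\Big\langle\int p\,G^s\Phi^{-3}d\by\Big\rangle\le C(T/t)^6 .
\end{equation}

Choose $s=4m+12$, so that
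\[
G\,\Phi^{m-1/4}=(G^s\Phi^{-3})^{1/s}(\Phi^m)^{1-1/s}.
\]
Let $F(t)$ be the mean of $\Phi^m$ along the trajectory stopped on leaving $\Omega_l$. It is a bounded function. The It\^o formula, H\"older's inequality, (\ref{gen}) and (\ref{sample}) give
\[
F(t)\le2^m+\frac CT\int_0^t(T/t')^{6/s}F(t')^{1-1/s}dt' .
\]
As $6/s<1$, we obtain $\sup F\le2^m+C(\sup F)^{1-1/s}$. Therefore, uniformly in $l$,
\begin{equation}\label{mom}
\av{\Phi^m}\le C,\qquad 0\le t\le T .
\end{equation}
For $m=1$ the same H\"older inequality gives
\begin{equation}\label{Gmom}
\Big\langle\int p\,G\,\Phi^{3/4}d\by\Big\rangle\le C(T/t)^{3/8}.
\end{equation}

\subsection{Conservation of probability}

We must exclude a loss of pairs at the ground, on the diagonal or at infinity. Let $\chi$ be a smooth cutoff on the scale $N\ge1$, equal to 1 for $|\by|\le N$ and to 0 for $|\by|\ge2N$. Let $\eta=\theta(z_1)\theta(z_2)\vartheta(R)$. Here $\theta$ rises smoothly from 0 to 1 on $[e^{-2k},e^{-k}]$ with $|\theta'|\le C/(kz)$, and $\vartheta$ does so on $[1/k,2/k]$ with $|\vartheta'|\le Ck$. For fixed $N$, the integrals of $Q(\nabla\eta)$ and $|\nabla\vartheta|^2$ over the support of $\chi$ are $O(1/k)$.

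The change of $\int p\chi\eta$ between times $t_1>0$ and $T$ is the space-time integral of
\begin{equation}\label{flux}
p\eta\cL\chi+(p\nabla\chi-\chi\nabla p)\cdot K\nabla\eta+p\chi\,(\bu_1,\bu_2)\cdot\nabla\eta .
\end{equation}
Let $k\to\infty$. The second term vanishes by (\ref{sup}) and the Cauchy--Schwarz inequality. So does, in the mean, the part of the third term containing $\nabla\vartheta$, since $\av{|\bu|^2}$ is integrable over bounded sets.

The rest of the third term is $\int fw(\bx_1)\theta'(z_1)$, with $f=p\chi\theta(z_2)\vartheta$, and its counterpart for particle 2. By (\ref{psi}) this integral equals $\int\theta'\psi\cdot\nabla_{1\parallel}f$. Its square is at most
\[
\int\mathcal{E}(f)\,dt\ \int\!\!\int_{|\by|\le2N}\frac{|\psi(\bx_1)|^2\theta'(z_1)^2}{z_1\rho^{4/3}}\,d\by\,dt .
\]
The first factor is bounded uniformly in $k$ and $\bu$ by (\ref{sup}). The second has mean $O(1/k)$, because $\av{|\psi|^2}\le Cz_1^2$ and $R^{-4/3}$ is locally integrable in $\bx_2$.

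Only the first term of (\ref{flux}) survives. Since $|\cL\chi|\le C(1+|\bu_1|+|\bu_2|)/N$, its mean vanishes as $N\to\infty$ by (\ref{Gmom}). The survival probability is thus the same at $T$ as at $t_1$, and it tends to one as $t_1\to0$. As $T$ can be arbitrarily large, the pair almost surely never leaves $\Omega$.

\subsection{Separation law and exit times}

The upper bound in (\ref{law}) is (\ref{mom}) with $T=\max(t,T_0)$.

For the lower bound, let $0<\beta\le1$ and $\beta T\le t\le T$. We treat $|\tilde\bX|>Na$ by (\ref{mom}) and $|\tilde\bX|\le Na$ by (\ref{sup}), and find
\begin{equation}\label{ball}
\Pr[R(t)\le r]\le CN^{-4m}+C\beta^{-6}N^3(r/b)^3 .
\end{equation}
For $r<b$, take $N=(b/r)^{1-\gamma/3}$ and $m$ large. With $T=t$ this proves (\ref{small}), and hence $\av{R^2}\ge cb(t)^2$ for $t\ge T_0$.

For earlier times we use (\ref{genR}) and (\ref{Gmom}). For any stopping time $t_*\le t\le T$ they give
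\begin{equation}\label{early}
|\av{R^2(t_*)}-R_0^2|\le Cb^2(t/T)^{5/8},
\end{equation}
where (\ref{mom}) justifies removing the localization in $\Omega_l$. Take $T=T_0$, so that $b=R_0$. For a small fixed $\beta$, Eq.~(\ref{early}) gives $\av{R^2}\ge R_0^2/2$ when $t\le\beta T_0$. For $\beta T_0\le t\le T_0$, Eq.~(\ref{ball}) gives $\av{R^2}\ge cR_0^2$.

The lower bound in (\ref{law}) is now proved for $q\ge2$. For $0<q<2$ it follows by H\"older interpolation of $\av{R^2}$ between $\av{R^q}$ and $\av{R^4}$. If $t\ge H$, every $T$ used above satisfies $T\ge H$, so (C) was not needed. This proves (i).

To prove (iv), define $t_r$ by $b(t_r)=r$, so that $t_r\asymp(Hr^2)^{1/3}+r$. Since $b(t)/t$ increases, (\ref{small}) gives
\[
\Pr[T_r>t]\le\Pr[R(t)\le r]\le C(t_r/t)^\gamma,\qquad t\ge t_r .
\]
Choosing $q<\gamma<3$ yields the upper bound in (\ref{exit}). Next apply (\ref{early}) with $T=t_r$ and $t_*=\min(t,T_r)$. It gives $\Pr[T_r\le t]\le1/4+C(t/t_r)^{5/8}$. Thus $T_r\ge ct_r$ with probability at least $1/2$, which yields the lower bound.

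\subsection{Loss of memory and similarity}

Suppose that a pair is released at time $t_0\ge0$ within distance $d$ of $t_0U(t_0)(\be,\be)$, this point being the origin if $t_0=0$. Then for $t>t_0$
\begin{equation}\label{lyap}
\av{|\hat\by(t)|}\le C(1+d/t).
\end{equation}
To see this, apply (\ref{mom}) from time $t_0$ with $T=t+2d\ge\max(H,T_0)$, so that $t\le L\le t+3d$. The means of $|\tilde\bX|$ and $R$ are at most $CL$. Apart from the initial offset, the reference points in (\ref{yhat}) and (\ref{Phi}) differ by
\[
\kappa^{-1}|t_0\ln(t_0/t)+(t-t_0)\ln(L/t)|\le\kappa^{-1}(t+3d),
\]
and (\ref{lyap}) follows.

In the time $\tau=\ln t$, the density $P$ of $\hat\by$ in a given realization satisfies
\begin{gather}
\partial_\tau P=\nabla\cdot(\hat K\nabla P-\hat\bv P),\label{FP}\\
\hat\bv_i=\bu_i'+\kappa^{-1}(\ln\hat z_i-1)\be-\hat\bx_i .\nonumber
\end{gather}
The matrix $\hat K=K/t$ obeys the bounds in (A), with $Q$ evaluated at $\hat\by$.

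We use the Harnack inequality of Aronson and Serrin \cite{AronsonSerrin}, which in six dimensions admits drifts in $L^s$ of space-time for $s>8$. Let $E\subset\Omega$ be compact. Let $E'\supset E$ be open, connected and bounded, with closure in $\Omega$; such a set exists because $\Omega$ is connected. Then nonnegative solutions of (\ref{FP}) satisfy
\begin{equation}\label{harnack}
\sup_EP(\tau+\omega)\le C_*\inf_EP(\tau+2\omega).
\end{equation}
Here $C_*$ depends only on $E$, $E'$, $\omega>0$, $\Lambda$ and a bound for the $L^{16}$ norm of $\hat\bv$ on $E'\times(\tau,\tau+3\omega)$.

Let $P,P'$ correspond to the two releases in (ii), and fix $\delta>0$. For $\tau\ge\ln d$ these densities are bounded by (\ref{sup}), and their mean first moments are bounded by (\ref{lyap}). So there is a compact $E\subset\Omega$, independent of $\tau$ and of the releases, with $\av{\int_{\Omega\setminus E}(P+P')}\le\delta^2/2$.

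Put $\tau_j=\ln d+2j$. Call step $j$ good if $\int_{\Omega\setminus E}(P+P')\le\delta/2$ at time $\tau_j+1$, and the $L^{16}$ norm of $\hat\bv$ on $E'\times(\tau_j,\tau_j+3)$ is at most $C_\delta$. By (B) and Markov's inequality, $C_\delta$ can be chosen so that each step is good with probability at least $1-2\delta$.

Let $f_\pm$ solve (\ref{FP}) from the positive and negative parts of $P-P'$ at $\tau_j$. Then $0\le f_+\le P$, $0\le f_-\le P'$ and $f_+-f_-=P-P'$. Each keeps its mass $\Delta(\tau_j)$, because $P$ and $P'$ lose none. Hence
\[
\Delta(\tau)=\Delta(\tau_j)-\int\min(f_+,f_-),\qquad\tau\ge\tau_j .
\]
The same identity from any starting time shows that $\Delta$ never increases.

Suppose that step $j$ is good and $\Delta(\tau_j)\ge\delta$. Then each of $f_\pm$ has mass at least $\delta/2$ in $E$ at time $\tau_j+1$. By (\ref{harnack}), both are at least $\delta/(2C_*|E|)$ throughout $E$ at time $\tau_{j+1}$. So $\Delta$ drops by at least $c_\delta=\delta/(2C_*)$.

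This can happen at most $1/c_\delta$ times in any realization. Summing over $0\le j<J$ and using monotonicity, we get $J(\Pr[\Delta(\tau_J)\ge\delta]-2\delta)\le1/c_\delta$. Therefore
\[
\av{\Delta(\tau_J)}\le3\delta+1/(c_\delta J).
\]
Letting $J\to\infty$ and then $\delta\to0$ proves (\ref{memory}). No independence between the steps has been used.

If $|\bu'|\le\Lambda$, each realization satisfies (B) by itself. By (\ref{lyap}), for a large fixed $\omega$, a step of length $2\omega$ from $\hat\by$ ends with first moment at most $|\hat\by|/2+C$. For starting points in any fixed ball, (\ref{sup}) and (\ref{lyap}) place half of the mass in a fixed compact set at the middle of the step. Then (\ref{harnack}) bounds the final density from below on that set.

These are the Lyapunov and minorization conditions of Harris' theorem. By Theorem 1.3 of Ref.~\cite{Hairer}, a Markov kernel with these properties contracts $\int(1+\alpha|\hat\by|)|P-P'|$ by a factor less than one. The factor and $\alpha>0$ depend only on the constants in the two conditions, so they are the same for every step. Iteration from $\tau=\ln d$ gives $\Delta\le C(d/t)^\nu$ and completes (ii).

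Finally assume Eulerian similarity. The process
\[
t\mapsto[\by(\lambda t)-\lambda tU(\lambda)(\be,\be)]/\lambda
\]
solves (\ref{sde}) with the same $K$ and a velocity field of the same law, because $U(\lambda z)-U(\lambda)=U(z)$. So the law of $\hat\by(t)$ for release at $\by$ is the law of $\hat\by(1)$ for release at $\by/t$.

Apply (\ref{memory}) at time 1 to the release points $\by/t$ and $\by'/t'$. The total variation distance between the two laws tends to zero as $t,t'\to\infty$. The laws thus form a Cauchy family, and their limit does not depend on $\by$. By (i), $(R/t)^q$ is uniformly integrable at large times for every $q>-3$, and the limit of $R/t$ has no mass at zero. This gives (\ref{limit}) and proves (iii).

\section{Conclusions}

We proved a single separation law (\ref{law}) for the logarithmic surface layer. Once $R_0$ is negligible, it gives $\av{R^2}\asymp\epsilon(H)t^3$ for $t\le H/v_*$ and $\av{R^2}\asymp(v_*t)^2$ afterwards, with no logarithmic correction from the wind profile. The ballistic asymptote of Ref.~\cite{SJD} thus survives the addition of any incompressible flow with bounded moments. Within this class of models, Batchelor's Lagrangian similarity follows from Eulerian similarity, for pairs as well as for single particles.

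Two parts of the earlier picture need revision. First, (\ref{law}) implies
\[
\av{R^2(t_2)}/\av{R^2(t_1)}\le C(t_2/t_1)^3,\qquad t_2>t_1 .
\]
Growth with $n>3$ can therefore last only while $t_2/t_1\le C^{1/(n-3)}$, however large $H/R_0$ may be. The values $4\le n\le6$ attributed to shear are possible only as transient slopes. Second, the exponential density of $R$ proposed in Ref.~\cite{SJD} gives $\Pr[R\le r]\propto r/v_*t$ at small $r$. This is excluded by (\ref{small}): close pairs are much rarer.

These results concern model (\ref{sde}) in an unbounded neutral layer, and are not derived from the Navier--Stokes equations. The diffusive part of the motion may be arbitrarily weak, but it must be present, and the constants depend on its strength. We have not computed the constants $g_q$, which may depend on the flow statistics. Nor do we address the relation between $n$ and the concentration structure function that was used to interpret the observations in Ref.~\cite{SJD}.

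\end{document}
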